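\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Con}{\mathcal{C}}

\begin{document}
\title{Integer points on affine Ch\^atelet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11D25; Secondary 11E25, 11G35, 14G05}
\keywords{Diophantine equations, Ch\^atelet surfaces, sums of two
squares, Hilbert property}

\begin{abstract}
Let $\mathcal{X}:F(y,z)=P(x)$, where $F$ is an integral binary
quadratic form of non-square discriminant and $P\in\Z[x]$ is a
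separable polynomial of degree four. We prove that one integer point
on a non-compact component of $\mathcal{X}(\R)$ forces the integer
points to be Zariski dense, and even non-thin, in the residue class of
that point to any modulus. Thus $\mathcal{X}(\Z)$ is either finite or
has the Hilbert property. Nothing is assumed about the leading
coefficient or the Galois group of $P$. We then turn to the equation
$y^2+z^2=P(x)$. For almost all quartics with positive leading
coefficient, local solubility implies that it has infinitely many
integer solutions. It also has infinitely many whenever
$P(x)=x^4+2ax^3+bx^2+cx+d$ with $c$ odd.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be the affine Ch\^atelet surface
\begin{equation*}
\X:\;F(y,z)=P(x),\qquad F(y,z)=Ay^2+Byz+Cz^2,
\end{equation*}
where $A,B,C\in\Z$, the discriminant $D=B^2-4AC$ is not a square, and
$P\in\Z[x]$ has degree four and no multiple roots. This surface is
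smooth. If $D<0$, we change signs if necessary and assume that $F$ is
positive definite. The connected components of $\X(\R)$ then lie over
the components of the set $\{x\in\R:P(x)\geq 0\}$, and some of them
may be compact. If $D>0$, none of them is compact. A subset of
$\X(\Q)$ is called \emph{thin} if it is covered by a proper closed
subvariety and finitely many sets $\pi(V(\Q))$, where $V$ is an
integral surface and $\pi:V\rightarrow\X$ is a dominant morphism of
degree at least two. If $\X(\Z)$ is not thin, one says that it has the
\emph{Hilbert property}. This is stronger than Zariski density.

The rational points of $\X$ are well understood thanks to the work of
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}. About its
integer points one can ask two basic questions. When does $F$
represent $P(x)$ for infinitely many integers $x$? And if it does, can
the solutions be confined to finitely many curves, or to a thin set?

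In lower degree a good deal is known about the first question.
Friedlander and Iwaniec \cite{FI} treated quadratic polynomials by the
half-dimensional sieve, and Hooley \cite{Hoo} showed that $n$, $n+h$,
$n+k$ are infinitely often all sums of two squares. Results for
various cubics are surveyed in \cite[Section 1]{GA}. In higher degree,
Gundlach \cite{Gun} and Mitankin \cite{Mit} obtained integer points
under Schinzel's hypothesis, and Berg \cite{Ber} found surfaces
$y^2+z^2=m-x^4$ on which the absence of integer points is not
explained by the Brauer--Manin obstruction. The work closest to ours
is that of Grechuk and Agbanwa \cite{GA}. To an integer $u$ for which
$P(u)$ is represented they attach one conic, by a tangent
construction. If this conic happens to have infinitely many suitable
integer points, the first question has a positive answer for $P$. They
point out that a suitable $u$ is not guaranteed to exist.

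In this paper we show that a single solution is always enough, subject
only to an obvious real condition, and that the second question has a
negative answer. The use of Pell's equation to produce integer points
on conic bundles is classical; see \cite{HT} for a general treatment.
The idea of deducing the Hilbert property from simple connectedness
and several fibrations is due to Corvaja and Zannier \cite{CZ}, and
Coccia \cite{Coc} carried it over to integer points on cubic surfaces.
Our task is to find, without enlarging the ring $\Z$, enough conics of
Pell type through an arbitrary given point of $\X$.

In Section 2 we attach a pencil of conics on $\X$ to each rational
point $Q$ with $P(x(Q))\neq 0$. Since $Q$ need not be integral, it can
be moved rather freely. We prove that, for a Zariski dense set of $Q$,
the member of the pencil through a given rational point of a
non-compact component is of Pell type.

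In Section 3 we prove the main result, Theorem \ref{main}: if $M$ is
an integer point on a non-compact component of $\X(\R)$, then for
every $N$ the integer points of this component which are congruent to
$M$ modulo $N$ do not form a thin set.

In Section 4 we apply this to sums of two squares. We treat almost all
quartics, an explicit family of monic quartics, and systems of
polynomials of total degree at most four. We do not decide, for every
$P$, whether a first solution exists.

\section{Conics on $\X:F(y,z)=P(x)$}

Let $\lambda$ be the leading coefficient of $P$, and let $\X^{\circ}$
be the open part of $\X$ where $P(x)\neq 0$. For
$Q=(u,r,s)\in\X^{\circ}$ we introduce the coordinates
\begin{equation}\label{coord}
h=x-u,\qquad
Y_{Q}=\frac{2Ayr+B(ys+zr)+2Czs}{2P(u)},\qquad
Z_{Q}=\frac{zr-ys}{2P(u)}.
\end{equation}
This change of variables is invertible, because $F(r,s)=P(u)\neq 0$.
We have $Y_{Q}^2-DZ_{Q}^2=F(y,z)/P(u)$, so the equation of $\X$
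becomes
\begin{equation}\label{surf}
Y_{Q}^2-DZ_{Q}^2=\frac{P(u+h)}{P(u)}
=1+c_{1}h+c_{2}h^2+c_{3}h^3+c_{4}h^4.
\end{equation}
The $c_{i}$ depend only on $u$; in particular $c_{1}=P'(u)/P(u)$ and
$c_{4}=\lambda/P(u)$. Let $k$ be a parameter and substitute
\begin{equation}\label{sub}
Y_{Q}=1+\tfrac{1}{2}c_{1}h+kh^2,\qquad Z_{Q}=hv.
\end{equation}
The terms of degree $0$ and $1$ in $h$ cancel. After division by $h^2$
we are left with the affine conic $\Con_{Q,k}:Dv^2=q_{k}(h)$, where
\begin{equation}\label{conic}
q_{k}(h)=(k^2-c_{4})h^2+(c_{1}k-c_{3})h
+2k+\tfrac{1}{4}c_{1}^2-c_{2}.
\end{equation}
For $k=0$ and integral $Q$ this is the conic of \cite{GA}. Formulas
(\ref{coord}) and (\ref{sub}) define a polynomial map
$\iota:\Con_{Q,k}\rightarrow\X$. It identifies the part $h\neq 0$ of
the conic with the fibre over $k$ of the function
\begin{equation*}
\phi_{Q}=\frac{Y_{Q}-1-\frac{1}{2}c_{1}h}{h^2}:\;
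\X\setminus\{x=u\}\longrightarrow\mathbb{A}^1.
\end{equation*}
The discriminant $\delta(k)$ of $q_{k}$ is a cubic polynomial in $k$
with leading coefficient $-8$. Hence the generic fibre of $\phi_{Q}$
is geometrically irreducible.

We call $\Con_{Q,k}$ a \emph{Pell conic} if $Q$ and $k$ are rational,
$\delta(k)\neq 0$, and the number $D(k^2-c_{4})$ is positive and not a
square.

For a fixed point $M=(x_{0},y_{0},z_{0})$ of $\X$ we shall regard
$\phi_{Q}(M)$ as a rational function of $Q$. Explicitly,
\begin{equation}\label{phi}
\phi_{Q}(M)=\frac{Y_{Q}(M)-\tau(u)}{(x_{0}-u)^2},\qquad
\tau(u)=1+\frac{P'(u)(x_{0}-u)}{2P(u)}.
\end{equation}
As $u\rightarrow\infty$ we have $\tau(u)\rightarrow -1$. As
$u\rightarrow x_{0}$ we have $\tau(u)\rightarrow 1$ if
$P(x_{0})\neq 0$, and $\tau(u)\rightarrow 1/2$ if $P(x_{0})=0$.

We also need a supply of rational points $Q$. Let $\X^{c}$ be a smooth
projective compactification of $\X$. By \cite[Theorem 8.11]{CSS}, the
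set $\X^{c}(\Q)$ is dense in the Brauer--Manin set of $\X^{c}$. This
has the following consequence.

\medskip
\noindent $(\ast)$ \emph{If a component of $\X(\R)$ contains a
rational point, and $U$ is a non-empty open subset of this component,
then $U\cap\X(\Q)$ is not thin.}
\medskip

Indeed, the Brauer group of the geometrically rational surface
$\X^{c}$ is finite modulo constants. Its elements therefore have
constant evaluation on $\X^{c}(\Q_{p})$ for all $p$ outside a finite
set $S_{0}$. They also have constant evaluation on each real
component. So the adelic point defined by the given rational point
remains in the Brauer--Manin set when we move its real coordinate into
$U$ and change finitely many coordinates outside $S_{0}$. It follows
that $U\cap\X(\Q)$ is dense in $\prod_{p\in S}\X(\Q_{p})$ for each
finite set $S$ of primes disjoint from $S_{0}$. No thin set has this
property \cite[Theorem 3.5.3]{Ser}.

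The two facts about our pencils that we shall use are the following.

\begin{thm}\label{conics}
\noindent
\begin{enumerate}
\item Let $\Delta$ be an irreducible complex curve on $\X$. For all
$Q=(u,r,s)$ in a dense Zariski open subset of $\X^{\circ}$, the curve
$\Delta$ is not contained in $\{x=u\}$ and $\phi_{Q}$ is not constant
on $\Delta$.

\item Let $M=(x_{0},y_{0},z_{0})$ be a rational point on a non-compact
component of $\X(\R)$. The points $Q\in\X^{\circ}(\Q)$ for which
$u\neq x_{0}$ and $\Con_{Q,\phi_{Q}(M)}$ is a Pell conic are Zariski
dense in $\X$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) It suffices to show that a complex point $M$ is determined by the
function $Q\mapsto\phi_{Q}(M)$, for then two distinct points of
$\Delta$ are separated by $\phi_{Q}$ for general $Q$. Under the
involution $(u,r,s)\mapsto(u,-r,-s)$, the even and the odd part of
(\ref{phi}) are
\begin{equation*}
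-\frac{\tau(u)}{(x_{0}-u)^2}\qquad\text{and}\qquad
\frac{Y_{Q}(M)}{(x_{0}-u)^2}.
\end{equation*}
The even part has a double pole at $u=x_{0}$ and at most simple poles
elsewhere, so it determines $x_{0}$. The odd part then determines
$Y_{Q}(M)$. The numerator of $Y_{Q}$ in (\ref{coord}) is a
non-degenerate bilinear form, and the vectors $(r,s)$ with
$F(r,s)=P(u)$ span the plane. Hence $(y_{0},z_{0})$ is determined as
well.

\medskip

(2) Let $\X_{M}$ be the component of $\X(\R)$ containing $M$. Put
$k=\phi_{Q}(M)$ and
\begin{equation*}
G(Q)=(x_{0}-u)^4(k^2-c_{4})
=\big(Y_{Q}(M)-\tau(u)\big)^2-\frac{\lambda(x_{0}-u)^4}{P(u)}.
\end{equation*}
We shall verify three statements:
\begin{itemize}
\item[(a)] $DG>0$ on a non-empty open subset $U$ of $\X_{M}$;
\item[(b)] $G$ is not a square in $\C(\X)$;
\item[(c)] the function $Q\mapsto\delta(\phi_{Q}(M))$ is not
identically zero.
\end{itemize}
By (b) and (c), the rational points $Q$ at which $G(Q)$ is a square or
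$\delta(k)=0$ form a thin set. By $(\ast)$, the remaining rational
points of $U$ are Zariski dense, and this is what we claim. Note that
if $P(x_{0})=0$, then $y_{0}=z_{0}=0$, as $D$ is not a square. In that
case $Y_{Q}(M)=0$ for all $Q$.

\medskip

Proof of (a). By continuity it is enough to find one point of $\X_{M}$
with $P(u)\neq 0$ and $DG>0$.

Suppose that $D<0$. Since $\X_{M}$ is not compact, $\lambda>0$ and $P$
is positive on an open half-line $I$ with endpoint $x_{0}$. The
function $\tau$ is continuous on $I$, and its limits at the two ends
of $I$ have opposite signs. Choose $u\in I$ with $\tau(u)=0$. The
ellipse $F(r,s)=P(u)$ lies in $\X_{M}$, and $Y_{Q}(M)$, being a linear
form in $(r,s)$, vanishes at some point $Q$ of it. There
$G(Q)=-\lambda(x_{0}-u)^4/P(u)<0$.

Suppose that $D>0$. If $P(x_{0})\neq 0$, take a point of
$\X_{M}\cap\X^{\circ}$ and move it along its branch of the hyperbola
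$F(r,s)=P(u)$. The non-zero linear form $Y_{Q}(M)$ is unbounded on
this branch, so $G$ takes positive values. If $P(x_{0})=0$, then
$G(Q)\rightarrow 1/4$ as $Q$ tends to $M$ in $\X_{M}\cap\X^{\circ}$.

\medskip

Proof of (b) and (c) when $P(x_{0})\neq 0$. We work on the generic
fibre $F(r,s)=P(u)$, over an algebraic closure of $\C(u)$. The linear
map $(r,s)\mapsto(Y_{Q}(M),Z_{Q}(M))$ identifies this fibre with the
conic
\begin{equation*}
Y^2-DZ^2=\rho,\qquad \rho=P(x_{0})/P(u).
\end{equation*}
On it $Y$ is a function of degree two with branch values
$\pm\sqrt{\rho}$. Now $G$ is a quadratic polynomial in $Y$ with two
distinct roots, whose sum $2\tau(u)$ is not zero. So one of the roots
is not a branch value, and $G$ has a simple zero. This proves (b).
Moreover, $k$ is not constant on the fibre, while the coefficients of
the non-zero polynomial $\delta$ are constant on it. This proves (c).

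\medskip

Proof of (b) and (c) when $P(x_{0})=0$. Now $G$ belongs to $\C(u)$,
which is algebraically closed in $\C(\X)$. So it is enough to show
that $G$ is not a square in $\C(u)$. Put $w=1/(u-x_{0})$ and write
\begin{equation*}
P(u)=w^{-4}R(w),\qquad R(w)=\lambda+r_{1}w+r_{2}w^2+r_{3}w^3,
\end{equation*}
where $r_{3}=P'(x_{0})\neq 0$. Then $\tau=(wR'-2R)/(2R)$ and
$G=\tau^2-\lambda/R$. Therefore
\begin{equation*}
4R^2G=(2\lambda+r_{1}w-r_{3}w^3)^2-4\lambda R
=w^2\big((r_{3}w^2-r_{1})^2-8\lambda r_{3}w-4\lambda r_{2}\big).
\end{equation*}
The difference of the squares of two quadratic polynomials never has
degree one. Hence the last factor is not a square, and (b) follows.
Finally,
\begin{equation*}
h^2q_{k}(h)=\big(1+\tfrac{1}{2}c_{1}h+kh^2\big)^2-\frac{P(u+h)}{P(u)}.
\end{equation*}
At $h=x_{0}-u\neq 0$ the expression in the bracket equals
$Y_{Q}(M)=0$, and $P(u+h)$ has a simple zero. So $q_{k}$ has a simple
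root. When $G(Q)\neq 0$ it has degree two, and then $\delta(k)\neq 0$.
\end{proof}

\section{Integer points on $\X:F(y,z)=P(x)$}

For $M\in\X(\Z)$ and $N\geq 1$, let $\Omega(M,N)$ be the set of
integer points which are congruent to $M$ modulo $N$ and lie on the
same component of $\X(\R)$ as $M$. The theory of Pell's equation
enters through the following statement.

\medskip
\noindent $(\ast\ast)$ \emph{Let $\Con_{Q,k}$ be a Pell conic with
$k=\phi_{Q}(M)$. Then there are infinitely many points
$R_{n}\in\Con_{Q,k}(\Q)$ with bounded denominators such that
$\iota(R_{n})\in\Omega(M,N)$. In particular, $\phi_{Q}^{-1}(k)$
contains infinitely many points of $\Omega(M,N)$.}
\medskip

To see this, put $\alpha=k^2-c_{4}$, $d=D/\alpha$ and
$w=h+(c_{1}k-c_{3})/(2\alpha)$. The conic takes the form
$w^2-dv^2=\delta(k)/(4\alpha^2)\neq 0$, and $\Q(\sqrt{d})$ is a real
quadratic field. Let $R_{0}=(w_{0},v_{0})$ be the rational point with
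$\iota(R_{0})=M$. Given $m\geq 1$, choose a totally positive unit
$\varepsilon\neq 1$ of this field with $\varepsilon\equiv 1\pmod m$,
and define $R_{n}=(w_{n},v_{n})$ by
\begin{equation*}
w_{n}+v_{n}\sqrt{d}=(w_{0}+v_{0}\sqrt{d})\,\varepsilon^{n}.
\end{equation*}
These points are distinct and lie on the same real branch as $R_{0}$.
For any prescribed $m'$ we can choose $m$ so that
$R_{n}-R_{0}\in m'\Z^2$ for all $n$. Since $\iota$ is a polynomial map
with rational coefficients, its Taylor expansion at $R_{0}$ shows that
$\iota(R_{n})-M\in N\Z^3$ once $m'$ is sufficiently divisible. At most
two of the $R_{n}$ have $h=0$, so $(\ast\ast)$ is proved.

We come to the main result of the paper.

\begin{thm}\label{main}
Let $M$ be an integer point on a non-compact component of $\X(\R)$.
Then for every $N\geq 1$ the set $\Omega(M,N)$ is Zariski dense in
$\X$, and it is not thin.
\end{thm}

\begin{proof}
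Write $\Omega=\Omega(M,N)$. Observe that $\Omega(M',N)=\Omega$ for
each $M'\in\Omega$.

Suppose that $\Omega$ lies on finitely many irreducible curves. By the
two parts of Theorem \ref{conics}, there is a rational point $Q$ such
that $\Con_{Q,\phi_{Q}(M)}$ is a Pell conic and $\phi_{Q}$ is
non-constant on each of these curves. Every fibre of $\phi_{Q}$ then
meets $\Omega$ in a finite set, contrary to $(\ast\ast)$. Hence
$\Omega$ is Zariski dense.

\medskip

Suppose now that $\Omega$ is thin, say
\begin{equation}\label{thin}
\Omega\subset T\cup\pi_{1}(V_{1}(\Q))\cup\dots\cup\pi_{l}(V_{l}(\Q)),
\end{equation}
where $T$ is a proper closed subset of $\X$. After enlarging $T$, we
may assume that each $V_{j}$ is normal and geometrically integral, and
that each $\pi_{j}$ is finite of degree at least two. Fix one of these
covers and call it $\pi:V\rightarrow\X$. We first study it over $\C$.

The surface $\X(\C)$ is simply connected. Indeed, in suitable
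coordinates its equation is $\xi\eta=P(x)$. The Zariski open subset
$\xi\neq 0$ is $\C^{*}\times\C$, with coordinates $\xi,x$, and its
fundamental group maps onto that of $\X(\C)$. If $e$ is a root of $P$,
the former group is generated by the loop $|\xi|=1$, $x=e$, which
contracts inside the line $x=e$, $\eta=0$. Together with the purity of
the branch locus, this shows that every non-trivial finite extension
of $\C(\X)$ is ramified along some curve on $\X$. In particular, the
branch locus $\Delta$ of $\pi$ is a non-empty union of curves.

Let $V_{Q,k}$ be the scheme-theoretic fibre of $\phi_{Q}\circ\pi$ over
$k$. Call a pair $(Q,k)\in\X^{\circ}\times\mathbb{A}^1$ \emph{good} if
$V_{Q,k}$ is a smooth irreducible curve and $\phi_{Q}^{-1}(k)$ meets
$\Delta$. We claim that all pairs in a dense Zariski open set are
good.

By Theorem \ref{conics}(1), for all $Q$ in a dense open set the
function $\phi_{Q}$ is generically defined and non-constant on each
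component of $\Delta$. Fix such a $Q$. Then $\phi_{Q}^{-1}(k)$ meets
$\Delta$ for all but finitely many $k$. Since $V$ has only finitely
many singular points, generic smoothness shows that $V_{Q,k}$ is
smooth for all but finitely many $k$. For irreducibility, let $E$ be
the algebraic closure of $\C(\phi_{Q})$ in $\C(V)$, and consider the
extension
\begin{equation*}
E\cdot\C(\X)\;/\;\C(\X).
\end{equation*}
It is contained in $\C(V)$, so it is unramified along the curves of
$\X$ which are not components of $\Delta$. The valuation given by a
component of $\Delta$ is trivial on $\C(\phi_{Q})$, and our extension
comes from a finite extension of this subfield. So it is unramified
along these components too, and therefore it is trivial. Thus
$E\subset\C(\X)$. As the generic fibre of $\phi_{Q}$ is geometrically
irreducible, we get $E=\C(\phi_{Q})$. Consequently $V_{Q,k}$ is
irreducible for all but finitely many $k$.

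We have shown that the good pairs are Zariski dense. They form a
constructible set, because the $V_{Q,k}$ are the fibres of one
morphism of varieties with target $\X^{\circ}\times\mathbb{A}^1$; here
we use Chevalley's theorem and the constructibility of the loci of
smooth and of geometrically irreducible fibres
\cite[Sections 9.7 and 9.9]{EGA}. The claim follows.

\medskip

Let $\mathcal{U}$ be a dense open set of pairs which are good for all
the covers $\pi_{j}$. The rational map
$(Q,M')\mapsto(Q,\phi_{Q}(M'))$ is dominant, so the inverse image
$\mathcal{W}$ of $\mathcal{U}$ is a non-empty open subset of
$\X^{\circ}\times\X$. Since $\Omega$ is Zariski dense, there is a
point $M'\in\Omega\setminus T$ for which the open set
$\{Q:(Q,M')\in\mathcal{W}\}$ is not empty. By Theorem \ref{conics}(2),
this open set contains a rational point $Q$ such that
$\Con=\Con_{Q,k}$, with $k=\phi_{Q}(M')$, is a Pell conic. Let $R_{n}$
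be the points given by $(\ast\ast)$ for $M'$.

The irreducible curve $\iota(\Con)$ passes through $M'\notin T$. Hence
only finitely many of the points $\iota(R_{n})$ lie in $T$.

Now let $\pi:V\rightarrow\X$ be one of our covers, and let
$\widetilde{\Con}$ be the normalization of $\Con$ in the function
field of $V_{Q,k}$. This is a smooth, geometrically irreducible affine
curve over $\Q$. It is finite over $\Con$, and over the part $h\neq 0$
it coincides with $V_{Q,k}$. The fibre of $\pi$ over a point of
$\Delta\cap\phi_{Q}^{-1}(k)$ is not reduced, so
$\widetilde{\Con}\rightarrow\Con$ is ramified. Since
$\Con(\C)\simeq\C^{*}$ has Euler characteristic zero,
$\widetilde{\Con}(\C)$ has negative Euler characteristic. In other
words, $\widetilde{\Con}$ has positive genus or at least three points
at infinity. By Siegel's theorem \cite[Chapter 7]{Ser2}, it has only
finitely many rational points with denominators below a given bound.
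The $R_{n}$ have bounded denominators, and so do the rational points
above them, because $\widetilde{\Con}\rightarrow\Con$ is finite. Hence
only finitely many of the $\iota(R_{n})$ lie in $\pi(V(\Q))$.

So infinitely many points of $\Omega$ lie outside the right-hand side
of (\ref{thin}), which is a contradiction.
\end{proof}

Both questions from the introduction are answered by the next
statement.

\begin{cor}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item $\X(\Z)$ is infinite;
\item some non-compact component of $\X(\R)$ contains an integer
point;
\item $\X(\Z)$ has the Hilbert property;
\item $F$ represents $P(x)$ for infinitely many integers $x$.
\end{enumerate}
If $D>0$, or if $P$ has no real roots, they hold as soon as
$\X(\Z)\neq\emptyset$.
\end{cor}

\begin{proof}
The set $\X(\R)$ has finitely many components, and a compact one
contains finitely many integer points. So (1) implies (2). By Theorem
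\ref{main}, (2) implies (3). Clearly (3) implies (4), and (4) implies
(1). In the two cases of the last assertion there are no compact
components.
\end{proof}

\begin{rem}
An integer point on a compact component is not enough, even when
$\X(\R)$ is not compact. Consider
\begin{equation*}
y^2+z^2=(4x^2-1)(4x^2-5).
\end{equation*}
For $x=\pm 1$ the right-hand side is negative. For $|x|\geq 2$ its two
factors are positive, coprime and congruent to $3$ modulo $4$, so
their product is not a sum of two squares. The only integer points are
the eight points with $x=0$.
\end{rem}

\begin{exam}
Let $F(y,z)=y^2+z^2$, $P(x)=3x^4+x+1$ and $Q=(0,1,0)$. The member
$k=-1/4$ of the pencil (\ref{conic}) corresponds to the identity
\begin{equation*}
16P(x)=(x^2-2x-4)^2+x^2(47x^2+4x+4).
\end{equation*}
The equation $t^2=47x^2+4x+4$ has the integer solutions given by
\begin{equation*}
47x_{n}+2+t_{n}\sqrt{47}=(2+2\sqrt{47})(48+7\sqrt{47})^{n}.
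\end{equation*}
So $P(x)$ is a sum of two squares for $x=0,\;16,\;1540,\ldots$ For
instance, $P(16)=55^2+440^2$.
\end{exam}

\section{The diophantine equation $y^2+z^2=P(x)$}

Let $\X_{P}$ denote the surface $y^2+z^2=P(x)$. Theorem \ref{main}
turns any source of a single solution into a source of infinitely
many. In this section we use three such sources.

The first one is statistical. Let $\mathcal{P}(H)$ be the set of
quartics in $\Z[x]$ with positive leading coefficient and with all
coefficients of absolute value at most $H$. We say that a property
holds for almost all quartics if it fails for $o(H^5)$ members of
$\mathcal{P}(H)$. Browning, Sofos and Ter\"av\"ainen \cite{BST} proved
the integral Hasse principle for the equation
$N_{K/\Q}(\mathbf{y})=f(x)$ for $100\%$ of the polynomials $f$ of
given degree with positive leading coefficient, ordered by height. We
need the case of $K=\Q(i)$ and degree four: for almost all quartics
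$P$, if $\X_{P}(\Z_{p})\neq\emptyset$ for all primes $p$, then
$\X_{P}(\Z)\neq\emptyset$.

\begin{thm}\label{almost}
For almost all quartics $P$ the following holds. If $y^2+z^2=P(x)$ is
soluble in $\Z_{p}$ for every prime $p$, then $\X_{P}(\Z)$ has the
Hilbert property. In particular, $P(x)$ is then a sum of two squares
for infinitely many integers $x$.
\end{thm}

\begin{proof}
Fix $L>1$. From $\mathcal{P}(H)$ we remove the $o(H^5)$ exceptions to
the result just quoted and the $O(H^4)$ polynomials with a multiple
root. Next we remove the polynomials with leading coefficient at most
$H/L$, whose proportion is at most $1/L$. Finally we remove those for
which $P(x)$ is a sum of two squares at some integer $x$ with
$|x|\leq L+1$. Sums of two squares have density zero, so by varying
the constant term we see that there are $o(H^5)$ of these, for fixed
$L$.

If a remaining $P$ satisfies the local conditions, then $\X_{P}$ has
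an integer point, and this point has $|x|>L+1$. By Cauchy's bound, all
roots of $P$ have absolute value at most $L+1$. So the point lies on a
non-compact component, and Theorem \ref{main} applies. The exceptions
thus have upper density at most $1/L$, and $L$ is arbitrary.
\end{proof}

The second source is a polynomial identity. We choose undetermined
coefficients so that only a linear remainder with leading coefficient
$\pm 1$ survives. This device is applied to the equation
$x^2-y^3-g(z)=n$ in \cite[Section 4]{Ula}.

\begin{thm}\label{monic}
Let $P(x)=x^4+2ax^3+bx^2+cx+d$, where $a,b,c,d\in\Z$ and $c$ is odd.
Then $\X_{P}(\Z)$ has the Hilbert property. In particular, $P(x)$ is a
sum of two squares for infinitely many integers $x$.
\end{thm}

\begin{proof}
Since $P$ is monic and $P'\equiv 1\pmod 2$, it has no multiple roots.
Choose $m\in\{1,2\}$ so that $j=(b-a^2-m^2)/2$ is an integer. Then
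\begin{equation*}
P(x)=(x^2+ax+j)^2+g(x),\qquad g(x)=m^2x^2+(c-2aj)x+d-j^2.
\end{equation*}
As $c-2aj$ is odd and $2m$ divides $4$, there is an integer $e$ with
$c-2aj-2me=\pm 1$. For this $e$ we have
\begin{equation*}
g(x)-(mx+e)^2=\pm x+d-j^2-e^2,
\end{equation*}
and the right-hand side vanishes at an integer $x_{0}$. Hence
\begin{equation*}
M=(x_{0},\;x_{0}^2+ax_{0}+j,\;mx_{0}+e)\in\X_{P}(\Z).
\end{equation*}
The quadratic $g$ has positive leading coefficient and
$g(x_{0})\geq 0$. So $P\geq g\geq 0$ on a half-line with endpoint
$x_{0}$, and $M$ lies on a non-compact component. It remains to apply
Theorem \ref{main}.
\end{proof}

The third source is simply a solution found by inspection. Because
Theorem \ref{main} respects congruences and signs, it applies to
several polynomials at once.

\begin{cor}\label{system}
Let $P_{1},\ldots,P_{l}\in\Z[x]$ be non-constant polynomials whose
product has degree at most four and no multiple roots. Suppose that,
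for some integer $x_{0}$, each $P_{i}$ is positive on $[x_{0},\infty)$
and each $P_{i}(x_{0})$ is a sum of two squares. Then for every
$N\geq 1$ there are infinitely many integers $x\equiv x_{0}\pmod N$
such that $P_{1}(x),\ldots,P_{l}(x)$ are all sums of two squares.
\end{cor}

\begin{proof}
By adding polynomials $x-x_{0}+j^2$ with suitable integers $j\geq 1$,
we may assume that $P=P_{1}\cdots P_{l}$ has degree four and no
multiple roots. There is an integer point $M$ of $\X_{P}$ over
$x_{0}$, and it lies on a non-compact component. Let $S$ be the set of
primes dividing the resultant of some pair $P_{i},P_{j}$ with
$i\neq j$. Replacing $N$ by a multiple, we may assume that for
$x\equiv x_{0}\pmod N$ the numbers $P_{i}(x)$ and $P_{i}(x_{0})$ have
the same valuation at each prime of $S$.

By Theorem \ref{main}, the points of $\Omega(M,N)$ give infinitely
many values of $x$ with $P(x)\neq 0$. For these $x$ the polynomial $P$
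has no root between $x_{0}$ and $x$, so all the $P_{i}(x)$ are
positive. Let $p\equiv 3\pmod 4$ be a prime. If $p\in S$, then it
divides each $P_{i}(x)$ to an even power by the choice of $N$. If
$p\notin S$, then it divides at most one $P_{i}(x)$, and the power is
even because $P(x)$ is a sum of two squares.
\end{proof}

For a general quartic, Corollary \ref{equiv} leaves only the existence
of the first solution undecided. The surfaces $y^2+z^2=m-x^4$ of
\cite{Ber} have compact real locus, so they do not answer the
following question.

\begin{ques}
Suppose that $\X$ has an integral adelic point which is orthogonal to
the Brauer group of $\X$, and whose real coordinate lies on a
non-compact component. Must this component contain an integer point?
\end{ques}

If $P$ has degree five, the substitution (\ref{sub}) produces curves
of genus one instead of conics, and our argument stops.

\begin{ques}
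Let $P\in\Z[x]$ have degree five and no multiple roots. Suppose that
$P$ is positive on $[x_{0},\infty)$ for an integer $x_{0}$, and that
$P(x_{0})$ is a sum of two squares. Is $P(x)$ a sum of two squares for
infinitely many integers $x$?
\end{ques}

\end{document}
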